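\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Hodge-Riemann relations by hyperplane cuts]
{A short proof of the Hard Lefschetz theorem and the Hodge-Riemann
relations for nonrational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorems of Karu and Bressler--Lunts on the
intersection cohomology of a projective fan. The Hard Lefschetz theorem
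follows from a factorization of the Lefschetz operator. Poincar\'e duality
and the Hodge-Riemann relations are then carried from the fan of a simplex
to any other fan by cutting along hyperplanes. The proof uses neither
McMullen's theorem on simple polytopes nor the duality theory of sheaves on
fans.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{S} attached a generalized $h$-vector to every convex polytope.
If the polytope is rational, this vector lists the even intersection
cohomology Betti numbers of a projective toric variety, and it is unimodal by
the Hard Lefschetz theorem. A nonrational polytope has no toric variety, but
it still has a normal fan $\Phi$. A graded vector space $IH(\Phi)$ which
replaces the missing intersection cohomology was constructed in \cite{BBFK1}
and \cite{BrLu1}. Karu \cite{Ka1} proved the Hard Lefschetz theorem for it,
together with Hodge-Riemann relations for a pairing whose definition involved
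choices. Bressler and Lunts \cite{BrLu2} found a canonical pairing and
established the relations for that pairing.

The purpose of this paper is to give a simpler proof of these results. We
give linear functions degree $1$, so our $IH^i$ is the space $IH^{2i}$ of the
papers just cited. Let $\Phi$ be a complete fan in an $n$-dimensional real
vector space $V$ with a fixed Lebesgue measure.

\begin{thm}[PD]
The space $IH(\Phi)$ carries a canonical nondegenerate symmetric form
$(\cdot,\cdot)$, which pairs $IH^i(\Phi)$ with $IH^{n-i}(\Phi)$. Piecewise
polynomial functions act by self-adjoint operators.
\end{thm}

\begin{thm}[HL]
Let $l$ be a strictly convex piecewise linear function on $\Phi$, and let
$k=n-2i\geq 0$. Then $l^k:IH^i(\Phi)\to IH^{n-i}(\Phi)$ is bijective.
\end{thm}

\begin{thm}[HR]
In the same notation, suppose that $a\in IH^i(\Phi)$ is nonzero and
primitive, that is $l^{k+1}a=0$. Then
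$$(-1)^i(a,l^ka)>0.$$
\end{thm}

The proofs in \cite{Ka1} and \cite{BrLu2}, and the streamlined version in
\cite{BBFK3}, share one plan. They take the simplicial case from McMullen
\cite{McM}, rely on Poincar\'e duality for fans with boundary, and resolve
$\Phi$ by star subdivisions along which the fan is locally a product. Each
subdivision is then undone by a gluing argument, which requires a K\"unneth
theorem and a deformation of an auxiliary fan.

None of these steps occurs here. From the earlier theory we take only the
basic properties of minimal sheaves listed in section 3, and McMullen's
theorem is reproved along the way. The induction on $n$ rests on two
statements, each checked one cone at a time.

\begin{enumerate}
\item The form $(a,lb)$ is pulled back from a sum of spaces $IH(\Phi/\tau)$,
where $\tau$ runs over cones of odd dimension (Proposition \ref{factor}).
This gives (HL) for all projective fans of dimension $n$ at once.
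\item Cutting $\Phi$ by a hyperplane adds to $IH(\Phi)$ an orthogonal sum of
spaces $IH(\Phi/\tau)$, where $\tau$ runs over nonzero cones of even
dimension (Proposition \ref{cut}). The new summands have the degrees and the
signs required by (HR). Since any two complete fans can be cut into the same
hyperplane arrangement, (PD) and (HR) need only be verified for one fan.
\end{enumerate}

Several ideas are borrowed. Deducing (HL) from (HR) in lower dimension and
then following signatures by continuity is the method of \cite{McM} and
\cite{Ti}. For simplicial fans, (1) is their restriction to the stars of
rays, which Karu also applied to certain fans with one maximal singular cone.
The model for (1) in general is the use of the first differential of a
Rouquier complex by Elias and Williamson \cite{EW}. A cut is the analogue of
a semismall map, and we pass to the boundary of the ample cone as de Cataldo
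and Migliorini do \cite{dCM}. For simplicial fans, (HR) is transported along
subdivisions of two-dimensional cones in \cite{ADH}; see also \cite{BHMPW}.
Statement (2) is an instance of the relative Hodge-Riemann relations of
\cite{Ka2} (compare \cite{MW}), but that theory builds on \cite{Ka1}, so we
prove it directly. Pairings on stalks with values in rational functions occur
in \cite{Bri} and \cite{BrLu2}, and residues are used in \cite{BBFK2}.
Evaluating such pairings at a point is in the spirit of Williamson's local
Hodge theory \cite{W}.

The paper is organized as follows. Sections 2 and 3 contain the background on
fans and sheaves. The pairing is constructed in section 4. In section 5 we
translate the induction hypothesis into a statement about stalks. Statements
(2) and (1) are proved in sections 6 and 7, and the three theorems in section
8. Section 9, on which the proofs do not depend, compares our pairing with
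that of \cite{BrLu2}.

\section{Preliminaries on fans}

Cones are convex, polyhedral and contain no line. We write $o$ for the zero
cone, $\langle\sigma\rangle$ for the span of $\sigma$, and $\tau\leq\sigma$
if $\tau$ is a face of $\sigma$. The faces of $\sigma$ form the fan
$[\sigma]$, and the proper faces form the fan $\partial\sigma$. The interior
of $\sigma$ is taken in $\langle\sigma\rangle$. For $\tau\in\Phi$, the images
$\sigma/\tau\subset V/\langle\tau\rangle$ of the cones $\sigma\geq\tau$ form
a fan $\Phi/\tau$, which is complete if $\Phi$ is.

A piecewise linear function $l$ on a complete fan $\Phi$ is {\it strictly
convex} if it is convex and its maximal domains of linearity are the maximal
cones of $\Phi$. The fan is {\it projective} if such an $l$ exists. These
functions form a convex set. By adding a linear function to $l$ we can make
it positive on $V-0$. Alternatively we can make it vanish on a given cone
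$\tau$, and then it induces a strictly convex function on $\Phi/\tau$.

Let $y$ be a nonzero linear function on $V$. The {\it cut} of $\Phi$ along
$y=0$ is the subdivision $\Psi$ which consists of the cones
$$\sigma_+=\sigma\cap\{y\geq0\},\quad \sigma_-=\sigma\cap\{y\leq0\},\quad
\sigma_0=\sigma\cap\{y=0\}\qquad(\sigma\in\Phi).$$
If $l$ is strictly convex on $\Phi$, then $l+s|y|$ is strictly convex on
$\Psi$ for every $s>0$.

\begin{lemma}\label{arr}
Any two complete fans in $V$ can be turned into the same fan by finitely many
cuts.
\end{lemma}

\begin{proof}
Take all hyperplanes spanned by $(n-1)$-dimensional cones of either fan. Each
chamber of this arrangement lies in a maximal cone of each fan. So cutting
either fan along all the hyperplanes gives the fan whose maximal cones are
the closed chambers.
\end{proof}

\section{Review of minimal sheaves}

Let $A$ and $A_\sigma$ be the rings of polynomial functions on $V$ and on
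$\langle\sigma\rangle$, and let $A^+\subset A$ be the ideal generated by the
linear functions. Modules are graded and finitely generated, and morphisms
have degree $0$. We put $\overline M=M/A^+M$.

A {\it sheaf} $F$ on a fan $\Phi$ consists of $A_\sigma$-modules $F_\sigma$
and compatible $A$-linear restriction maps $F_\sigma\to F_\tau$ for
$\tau\leq\sigma$. Its sections over a subfan $\Delta$ are the compatible
families $(a_\sigma)_{\sigma\in\Delta}$; they form a module $F(\Delta)$. The
rings $A_\sigma$ themselves form a sheaf $\cA$. A sheaf is {\it flabby} if
all maps $F_\sigma\to F(\partial\sigma)$ are onto, or equivalently if
sections over subfans extend to $\Phi$. It is {\it pure} if moreover each
$F_\sigma$ is free over $A_\sigma$. If $F$ is pure and $G$ is flabby, then a
morphism $F\to G$ given on $\partial\sigma$ extends to $[\sigma]$: lift the
images of a basis of $F_\sigma$.

For a subdivision $\pi:\Psi\to\Phi$ and a sheaf $F$ on $\Psi$, the stalk
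$(\pi_*F)_\sigma$ is the module of sections of $F$ over the fan of cones
contained in $\sigma$. If $F$ is flabby, so is $\pi_*F$.

We use the following facts, none of which involves the Hard Lefschetz
theorem. See \cite[5.2, 5.3, 4.6, 3.3]{BrLu1} for a), b), d), e), and
\cite[1.3]{BBFK2} for c). (Numbers refer to the arXiv versions.)

\begin{prop}\label{facts}
a) For each $\tau\in\Phi$ there is a pure sheaf $\cL^\tau$, unique up to
isomorphism, such that $\cL^\tau_\tau=A_\tau$, $\cL^\tau_\sigma=0$ unless
$\sigma\geq\tau$, and
$\overline{\cL^\tau_\sigma}\to\overline{\cL^\tau(\partial\sigma)}$ is
bijective for $\sigma\neq\tau$. One calls $\cL=\cL_\Phi=\cL^o$ the minimal
sheaf.

b) Every pure sheaf is isomorphic to $\bigoplus_\tau K_\tau\otimes\cL^\tau$
for some finite-dimensional graded vector spaces $K_\tau$.

c) For $\sigma\geq\tau$ we have
$\cL^\tau_\sigma=A_\sigma\otimes_{A_{\sigma/\tau}}
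(\cL_{\Phi/\tau})_{\sigma/\tau}$, compatibly with restrictions.

d) If $\Phi$ is simplicial, then $\cL=\cA$.

e) Let $\Phi$ be complete and $F$ flabby, and put
$C^p(F)=\bigoplus_{\dim\sigma=n-p}F_\sigma$. The restriction maps, with signs
given by orientations of the cones, form an exact sequence
$$0\to F(\Phi)\to C^0(F)\to\dots\to C^n(F)\to0.$$
\end{prop}

For a complete fan we put $IH(F)=\overline{F(\Phi)}$ and $IH(\Phi)=IH(\cL)$.
Piecewise polynomial functions act on these spaces.

\section{Construction of the pairing}

A {\it density} on a vector space is a product $f\mu$ of a rational function
and a Lebesgue measure. Its degree, poles and sign are those of $f$. Suppose
that it has at most a simple pole along a hyperplane $W=\{h=0\}$, and write
$\mu=|dh|\,\mu_W$. Its {\it residue} is the density $(hf)|_W\,\mu_W$ on $W$.
The residue is unchanged if $h$ is multiplied by a positive number, and it
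changes sign if $h$ is replaced by $-h$. For a facet $\tau$ of a cone
$\sigma$ we define $\res_\tau$ by taking $h\geq0$ on $\sigma$.

\begin{defn}
A {\it pairing of weight $w$} on a sheaf $F$ is a family of symmetric
$A_\sigma$-bilinear forms $B_\sigma$ on the stalks $F_\sigma$, with values in
densities on $\langle\sigma\rangle$, such that:
\begin{enumerate}
\item for homogeneous $a,b$, the density $B_\sigma(a,b)$ is homogeneous of
degree $\deg a+\deg b+w-\dim\sigma$;
\item $B_\sigma(a,b)$ has at most simple poles along the facets $\tau$ of
$\sigma$ and no other poles, and
$\res_\tau B_\sigma(a,b)=B_\tau(a|_\tau,b|_\tau)$.
\end{enumerate}
A pairing on $\cL$ is {\it normalized} if it has weight $0$ and $B_o(1,1)=1$.
\end{defn}

\begin{remark}\label{poly}
A density with poles as in (2) and with zero residues is polynomial. If its
degree is negative, it is therefore zero. This applies to $B_\sigma(a,b)$
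when $a$ vanishes on $\partial\sigma$. It also applies to the difference of
two pairings which agree on $\partial\sigma$.
\end{remark}

Let $\pi:\Psi\to\Phi$ be a subdivision and $B$ a pairing on a sheaf $F$ on
$\Psi$. For $\sigma\in\Phi$ put $(\pi_*B)_\sigma=\sum B_{\sigma'}$, summing
over the cones $\sigma'\subset\sigma$ of $\Psi$ with
$\dim\sigma'=\dim\sigma$. A facet of some $\sigma'$ which is not in the
boundary of $\sigma$ belongs to exactly two of these cones. They lie on
opposite sides of it, so its two contributions to the residue cancel. The
remaining facets subdivide the facets of $\sigma$. Hence $\pi_*B$ is a
pairing on $\pi_*F$.

Now let $B$ be a pairing on a sheaf $F$ on a complete fan $\Phi$, and let
$\mu$ be the fixed measure on $V$. The same cancellation shows that for
$a,b\in F(\Phi)$
$$\sum_{\dim\sigma=n}B_\sigma(a,b)=[a,b]\,\mu\quad\text{with }[a,b]\in A.$$
The constant term of $[a,b]$ defines a symmetric form $(\cdot,\cdot)$ on
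$IH(F)$. It pairs degree $i$ with degree $n-w-i$, and piecewise polynomial
functions are self-adjoint for it. Direct image under a subdivision changes
neither $IH(F)$ nor this form.

\begin{lemma}\label{exist}
The minimal sheaf of any fan $\Phi$ has a normalized pairing.
\end{lemma}

\begin{proof}
Choose a simplicial subdivision $\pi:\Psi\to\Phi$. On a cone of $\Psi$ given
in its span by $x_1,\dots,x_d\geq0$ use Brion's expression \cite{Bri}
\begin{equation}\label{brion}
B(a,b)=\frac{ab}{x_1\cdots x_d}\,|dx_1\cdots dx_d|.
\end{equation}
This is a pairing of weight $0$ on $\cA_\Psi$. Extend the identity of the
stalk at $o$ to a morphism $\cL_\Phi\to\pi_*\cA_\Psi$, and pull back
$\pi_*B$.
\end{proof}

We prove Theorems 1.1--1.3 for the form defined by any normalized pairing.
Corollary \ref{unique} will show that there is only one. The theorems are
trivial for $n=0$.

\medskip
\noindent{\bf Assumption.} In sections 5--8 all fans lie in spaces of
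dimension at most $n$, where $n\geq1$, and (PD), (HL), (HR) are assumed in
dimensions less than $n$.

\section{Local Hodge-Riemann relations}

\subsection{Fibers of a stalk}
Let $F$ be a pure sheaf with a pairing $B$, and let $v$ be an interior point
of a cone $\sigma\neq o$. Evaluation of polynomials at $v$ defines the {\it
fiber} $E=F_\sigma\otimes_{A_\sigma}\bbR$. We write $a(v)\in E$ for the image
of $a\in F_\sigma$. Let $E_i\subset E$ consist of the values of the
homogeneous elements of degree $i$. Given a homogeneous basis of $F_\sigma$,
the values of its members of degree at most $i$ form a basis of $E_i$. Thus
$$E_{i-1}\subset E_i,\qquad E_i/E_{i-1}=(\overline{F_\sigma})^i.$$
Since $B_\sigma$ has no pole at $v$, it induces a form on $E$, which is real
valued once a Lebesgue measure on $\langle\sigma\rangle$ is chosen. Put
$$P_i=E_i\cap E_{i-1}^\perp.$$
We say that $F$ satisfies {\it local (HR) at $v$} if for each $i$ this form
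is definite of sign $(-1)^i$ on $P_i$. In that case induction on $i$ shows
that $E_i=E_{i-1}\oplus P_i$ and that the form is nondegenerate on $E_i$. In
particular the Gram determinant of $B_\sigma$ is nonzero, so $B_\sigma$ has
zero radical.

\begin{lemma}\label{local}
Let $F=\cL$ with a normalized pairing, and let $d=\dim\sigma\geq1$.

a) The module $\cL_\sigma$ is generated in degrees less than $d/2$.

b) Local (HR) holds at every interior point $v$ of $\sigma$.

c) Every vector in $P_i$ is the value at $v$ of an element of $\cL_\sigma$
which has degree $d-i$ and vanishes on $\partial\sigma$.
\end{lemma}

\begin{proof}
Write $\langle\sigma\rangle=W\oplus\bbR v$ and let $t$ be the coordinate
along $v$. We regard $W^*$ as the space of linear functions vanishing at $v$.
The facets $\tau$ of $\sigma$ have equations $t=\lambda_\tau$ with
$\lambda_\tau\in W^*$. Projection along $v$ maps $\partial\sigma$ onto a
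complete fan $\Lambda$ in $W$, on which $\lambda=\max_\tau\lambda_\tau$ is
strictly convex. It identifies $\cL|_{\partial\sigma}$ with $\cL_\Lambda$,
equipped with a normalized pairing, and $t$ acts there as $\lambda$. Put
$H=IH(\Lambda)$, and denote the surjection $\cL_\sigma\to H$ by
$a\mapsto\bar a$. Then
$$\overline{\cL_\sigma}=\overline{\cL(\partial\sigma)}=H/\lambda H.$$
Since $\dim W=d-1$, a) follows from (HL) for $\Lambda$.

Next let $a,b\in\cL_\sigma$ be homogeneous with
$k=d-1-\deg a-\deg b\geq0$. Write $B_\sigma(a,b)=f\,|dt|\,\mu_W$ and
$B_\tau(a,b)=f_\tau\mu_W$. We claim that
\begin{equation}\label{value}
f(v)=(\bar a,\lambda^k\bar b).
\end{equation}
For generic $x\in W$, the rational function $t\mapsto t^kf(x+tv)$ has at most
simple poles, at the points $\lambda_\tau(x)$, with residues
$(\lambda_\tau^kf_\tau)(x)$. As $f$ has degree $-k-1$, the product
$t^{k+1}f(x+tv)=f(v+x/t)$ tends to $f(v)$ when $t\to\infty$. So the sum of
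the residues is $f(v)$, which is \eqref{value}.

We prove b) and c) by induction on $i$. If $2i\geq d$, then $E_i=E_{i-1}$ by
a), so $P_i=0$. Otherwise put $k=d-1-2i$, and let $a$ have degree $i$ with
$0\neq a(v)\in P_i$. By \eqref{value}, $\lambda^{k+1}\bar a$ is orthogonal to
$H^{i-1}$, so it is zero by (PD). Thus $\bar a$ is primitive. It is nonzero,
since otherwise $a\in A^+\cL_\sigma$ and
$a(v)\in E_{i-1}\cap E_{i-1}^\perp=0$. Now \eqref{value} and (HR) for
$\Lambda$ give b).

The equation $\lambda^{k+1}\bar a=0$ means that some homogeneous element
$t^{k+1}a-\sum y_ja_j$, with $y_j\in W^*$ and $a_j\in\cL_\sigma$, vanishes on
$\partial\sigma$. Its degree is $d-i$ and its value at $v$ is $a(v)$. This
proves c).
\end{proof}

\begin{cor}\label{unique}
The normalized pairing on $\cL$ is unique.
\end{cor}

\begin{proof}
Suppose that two of them agree on $\partial\sigma$. On generators of
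$\cL_\sigma$ their difference has negative degree by Lemma \ref{local} a), so
it vanishes by Remark \ref{poly}.
\end{proof}

\subsection{Polarized sheaves}
Fix a Lebesgue measure on each space $\langle\tau\rangle$. Extend scalars in
the normalized pairing of $\cL_{\Phi/\tau}$, using Proposition \ref{facts}
c), and multiply by this measure. The facets of $\sigma/\tau$ correspond to
the facets of $\sigma$ containing $\tau$, so the result is a pairing $B^\tau$
of weight $\dim\tau$ on $\cL^\tau$.

\begin{defn}
A sheaf with a pairing is {\it polarized of weight $w$} if it is an
orthogonal direct sum
$$\bigoplus_\tau\,(K_\tau\otimes\cL^\tau,\ \beta_\tau\otimes B^\tau),$$
where $K_\tau$ is concentrated in degree $j=(\dim\tau-w)/2$, and $\beta_\tau$
is a definite symmetric form of sign $(-1)^j$ on $K_\tau$. If $j$ is not an
integer, $K_\tau$ is zero.
\end{defn}

\begin{lemma}\label{pol}
Let $F$ be polarized of weight $w$.

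a) The stalks at $\sigma$ of the summands with $\tau\neq\sigma$ are generated
in degrees less than $(\dim\sigma-w)/2$.

b) $F$ satisfies local (HR) at every interior point of every nonzero cone.

c) Let $\Phi$ be a complete fan in $V$, and suppose that $K_o=0$. Then the
form on $IH(F)$ is nondegenerate, and every strictly convex function $l$
satisfies (HL) and (HR) on $IH(F)$, with $n-w$ in place of $n$.
\end{lemma}

\begin{proof}
It suffices to treat one summand. Tensoring with $K_\tau$ raises degrees by
$j$ and multiplies signs by $(-1)^j$. So for $\tau<\sigma$, a) and b) follow
from Lemma \ref{local} for the cone $\sigma/\tau$ and the image of $v$. For
$\tau=\sigma$, b) is the condition imposed on $\beta_\sigma$.

By Proposition \ref{facts} c) we have $IH(\cL^\tau)=IH(\Phi/\tau)$. The two
forms agree up to a positive factor, and $l$ acts as a strictly convex
function on $\Phi/\tau$. For $\tau\neq o$ the Assumption applies to
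$\Phi/\tau$. Since $(n-\dim\tau)+2j=n-w$, we obtain c).
\end{proof}

\section{Compatibility of the pairing with cuts}

\begin{prop}\label{cut}
Let $\pi:\Psi\to\Phi$ be the cut along $y=0$. Then $F=\pi_*\cL_\Psi$, with
the direct image of the normalized pairing, is polarized of weight $0$, and
$K_o=\bbR$.
\end{prop}

\begin{proof}
In this proof $\cL$ stands for $\cL_\Psi$, and $B$ for the pairings on both
$\cL$ and $F$. Call $\sigma\in\Phi$ {\it split} if $y$ takes both signs on
it. If $\sigma$ is not split, then $F=\cL$ on $[\sigma]$.

{\it Step 1: the stalks.} Let $\sigma$ be split, of dimension $d\geq2$. Then
$F_\sigma$ consists of the pairs
$(a_+,a_-)\in\cL_{\sigma_+}\oplus\cL_{\sigma_-}$ which agree on $\sigma_0$,
and $B_\sigma=B_{\sigma_+}+B_{\sigma_-}$. The forms $B_{\sigma_\pm}$ have
zero radical. Pairing with the elements $(yb,0)$ and $(0,yb)$ shows that
$B_\sigma$ has zero radical too.

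Lift a homogeneous basis of $\cL_{\sigma_0}$ to elements
$e_j\in\cL_{\sigma_+}$. They are independent modulo $A^+$, so we can complete
them to a homogeneous basis by elements $e'_j$. After subtracting
combinations of the $e_j$, we may assume that the $e'_j$ vanish on
$\sigma_0$. Then the elements $(ye_j,0)$ and $(e'_j,0)$ form a basis of the
kernel of the surjection $F_\sigma\to\cL_{\sigma_-}$. Adding lifts of a basis
of $\cL_{\sigma_-}$, we get a basis of $F_\sigma$. By Lemma \ref{local} a)
for $\sigma_0$ and $\sigma_\pm$, the elements $(ye_j,0)$ have degree at most
$d/2$, and all other basis elements have degree less than $d/2$.

In particular $F$ is pure. Fix a decomposition
$F=\bigoplus K_\tau\otimes\cL_\Phi^\tau$. Here $K_o=\bbR$, and the form $B_o$
on it is positive.

{\it Step 2: orthogonality.} We show by induction on $d=\dim\sigma$ that this
decomposition is a polarization over $[\sigma]$. Let $d\geq1$ and put
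$F'=\bigoplus_{\tau<\sigma}K_\tau\otimes\cL_\Phi^\tau$. The forms
$\beta_\tau$ already found make $F'$ a polarized sheaf, whose pairing agrees
with $B$ on $\partial\sigma$. The module $F'_\sigma$ is generated in degrees
less than $d/2$, so by Remark \ref{poly} the two pairings agree on
$F'_\sigma$ as well.

If $\sigma$ is not split, then $K_\sigma=0$ and we are done. Otherwise
$F_\sigma=F'_\sigma\oplus(K_\sigma\otimes A_\sigma)$, where the elements of
$K_\sigma$ vanish on $\partial\sigma$ and have degree at most $d/2$. By
Remark \ref{poly} they are orthogonal to $F'_\sigma$, and those of degree
less than $d/2$ lie in the radical of $B_\sigma$. Hence $K_\sigma$ is
concentrated in degree $d/2$, and $B_\sigma$ restricts to a constant
nondegenerate form $\beta_\sigma$ on it.

{\it Step 3: the sign.} We may assume that $d=2m+2$. Since $\beta_\sigma$ is
nondegenerate, it suffices to show that $(-1)^{m+1}\beta_\sigma(c,c)\geq0$
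for $c\in K_\sigma$. Choose an interior point $v$ of $\sigma_0$; it is also
interior to $\sigma$. By Step 1,
$$c=z+u,\qquad z=(ya,0),\qquad u\in A^+F_\sigma,$$
where $a\in\cL_{\sigma_+}$ has degree $m$. We are free to change $a$ by $ta'$,
where $a'$ has degree $m-1$ and $t$ is linear with $t(v)=1$. By Lemma
\ref{local} b) for $\sigma_0$, we can therefore arrange that the value of
$a|_{\sigma_0}$ at $v$ lies in the subspace $P_m$ of the fiber of
$\cL_{\sigma_0}$.

Let $E$ be the fiber of $F_\sigma$ at $v$. For $b=(b_+,b_-)\in F_\sigma$ we
have $B_\sigma(z,b)=yB_{\sigma_+}(a,b_+)$. By the residue condition
$$B_\sigma(z,b)(v)=|dy|\,B_{\sigma_0}(a|_{\sigma_0},b|_{\sigma_0})(v).$$
So $z(v)$ is orthogonal to $E_{m-1}$, and it is isotropic because $z$
vanishes on $\sigma_0$. On the other hand, $E_m$ is the fiber of $F'_\sigma$.
It contains $u(v)$ and is orthogonal to $c(v)$. Thus $u(v)=c(v)-z(v)$ lies in
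$E_m\cap E_{m-1}^\perp$, and the isotropy of $z(v)$ gives
$$(-1)^{m+1}B_\sigma(c,c)(v)=(-1)^mB_\sigma(u,u)(v).$$
The right hand side is nonnegative by Lemma \ref{pol} b) for $F'$.
\end{proof}

Taking global sections and applying Lemma \ref{pol} c) to the summands with
$\tau\neq o$, we get the following.

\begin{cor}\label{cutglobal}
Let $\Psi$ be a cut of a complete fan $\Phi$ in $V$. There is an orthogonal
decomposition
$$IH(\Psi)=IH(\Phi)\oplus R,$$
and the form on $R$ is nondegenerate. Every strictly convex function on
$\Phi$ preserves the decomposition and satisfies (HL) and (HR) on $R$.
\end{cor}

\section{Factorization of the Lefschetz operator}

\begin{prop}\label{factor}
Let $l$ be a piecewise linear function on $\Phi$ which is positive away from
the origin, and let $B$ be the normalized pairing on $\cL$. There are a
polarized sheaf $(G,B')$ of weight $1$ and a morphism $r:\cL\to G$ such that

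a) $B'_\sigma(ra,rb)=l\,B_\sigma(a,b)$ for all $\sigma$ and all
$a,b\in\cL_\sigma$;

b) $\overline{\cL_\sigma}\to\overline{G_\sigma}$ is injective for all
$\sigma\neq o$.
\end{prop}

\begin{proof}
We start with $G=0$, which satisfies a) at $o$, and treat the other cones in
order of increasing dimension. At a cone $\sigma$ we define $r_\sigma$ and
possibly add a summand $K_\sigma\otimes\cL^\sigma$ to $G$. This does not
affect the cones treated earlier.

Let $d=\dim\sigma$, and let $G$ be the polarized sheaf built so far. Extend
$r$ from $\partial\sigma$ to $[\sigma]$ in any way, and consider the error
$$e(a,b)=l\,B_\sigma(a,b)-B'_\sigma(ra,rb).$$
By Remark \ref{poly} it is polynomial, of degree $\deg a+\deg b+1-d$. Put
$m=(d-1)/2$ and fix a homogeneous basis of $\cL_\sigma$. Its members have
degree at most $m$. So $e$ vanishes on a pair of basis elements unless both
have degree $m$, and in that case it is constant.

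Choose an interior point $v$ of $\sigma$, and let $E$ and $E'$ be the fibers
of $\cL_\sigma$ and $G_\sigma$ at $v$. We keep the letters $r$, $e$,
$B_\sigma$, $B'_\sigma$ for the induced map and forms.

\smallskip
{\it Claim. If $0\neq x\in P_i\subset E$ and $rx\in E'_{i-1}$, then
$(-1)^ie(x,x)>0$.}
\smallskip

By Lemma \ref{local} c), $x=c(v)$ with $c$ of degree $d-i$ vanishing on
$\partial\sigma$. Then $rc$ also vanishes on $\partial\sigma$. For
$b\in G_\sigma$ of degree $i-2$, the density $B'_\sigma(rc,b)$ has degree
$-1$, so it is zero. Hence $rx\in E'_{i-1}\cap(E'_{i-2})^\perp$. Now
$$(-1)^ie(x,x)=l(v)\,(-1)^iB_\sigma(x,x)+(-1)^{i-1}B'_\sigma(rx,rx).$$
By local (HR) for $\cL$ and $G$, the first term is positive and the second is
nonnegative. This proves the claim.

If $i<m$, then $e$ vanishes on $E_i$. So the claim shows that
$P_i\to E'_i/E'_{i-1}$ is injective, which is b) in degree $i$. For even $d$
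there are no other degrees and $e=0$, so nothing needs to be added.

Let $d$ be odd. Let $K_\sigma$ be the real span of the basis elements of
degree $m$, with the form $\beta_\sigma$ given by $e$. Let
$q:\cL_\sigma\to K_\sigma\otimes A_\sigma$ be the projection which kills the
other basis elements. Then $e$ is the pullback of $\beta_\sigma$ under $q$,
and on fibers $q$ maps $P_m$ isomorphically onto $K_\sigma$. By Lemma
\ref{pol} a) we have $E'=E'_{m-1}$, so the claim applies to every nonzero
$x\in P_m$. Thus $\beta_\sigma$ is definite of sign $(-1)^m$. Replace $G$ by
the polarized sheaf $G\oplus(K_\sigma\otimes\cL^\sigma)$, and $r_\sigma$ by
$(r_\sigma,q)$. This removes the error in a) and gives b) in degree $m$.
\end{proof}

\begin{lemma}\label{inj}
If $\Phi$ is a complete fan in $V$, then $r:IH^i(\Phi)\to IH^i(G)$ is
injective for $i<n$.
\end{lemma}

\begin{proof}
Write $T_p(M)=\Tor^A_p(M,\bbR)$. For either of the sheaves $\cL$ and $G$,
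consider the complex of Proposition \ref{facts} e) and put
$Z^p=\Ker(C^p\to C^{p+1})$. The module $C^p$ is a sum of shifted quotients of
$A$ by $p$ independent linear functions, so $T_{p+1}(C^p)=0$. Hence
$0\to Z^p\to C^p\to Z^{p+1}\to0$ gives an exact sequence
$$0\to T_{p+1}(Z^{p+1})\to T_p(Z^p)\to T_p(C^p).$$

We show by descending induction on $p$ that $r$ is injective on $T_p(Z^p)$ in
degrees less than $n$. For $p=n$ the space $T_n(Z^n(\cL))=T_n(\bbR)=
\bigwedge^nV^*$ is zero in those degrees. Let $p<n$. By Proposition
\ref{factor} b), the map $r_\sigma$ of free $A_\sigma$-modules is a split
injection for $\sigma\neq o$. So $r$ is injective on $T_p(C^p)$, and the
exact sequence gives the induction step. The case $p=0$ is the lemma.
\end{proof}

\section{Proof of the three theorems}

The form on $IH(\Phi)$ exists by Lemma \ref{exist}, and it is canonical by
Corollary \ref{unique}.

\subsection{The fan of a simplex}
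Let $v_0,\dots,v_n$ span $V$ and have sum zero. Their proper subsets generate
the cones of a complete simplicial fan $\Sigma$. Define piecewise linear
functions $x_i$ by $x_i(v_j)=\delta_{ij}$. Then
$\cL(\Sigma)=\bbR[x_0,\dots,x_n]/(x_0\cdots x_n)$, and $V^*$ is spanned by the
differences $x_i-x_j$. So $IH(\Sigma)=\bbR[x]/(x^{n+1})$, where $x$ is the
common class of the $x_i$. The class $x^n$ is represented by $x_1\cdots x_n$,
hence $(1,x^n)>0$ by \eqref{brion}. Thus $\Sigma$ satisfies (PD), and it
satisfies (HR) for the strictly convex function $x_0+\dots+x_n$.

\subsection{Poincar\'e duality}
By Corollary \ref{cutglobal}, (PD) holds for a complete fan if and only if it
holds for a given cut of that fan. It holds for $\Sigma$, so by Lemma
\ref{arr} it holds for every complete fan in $V$.

\subsection{The Hard Lefschetz theorem}
We may assume that $k=n-2i\geq1$. Linear functions act by zero on $IH(\Phi)$,
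so we may also assume that $l$ is positive on $V-0$. Take $G$ and $r$ from
Proposition \ref{factor}. As $G$ has weight $1$, it has $K_o=0$. By Lemma
\ref{pol} c), (HR) holds on $IH(G)$ with $n-1$ in place of $n$.

Suppose that $a\in IH^i(\Phi)$ and $l^ka=0$. Then $l^k\,ra=0$, which says
that $ra$ is primitive in $IH(G)$. By Proposition \ref{factor} a),
$$(ra,l^{k-1}ra)=(a,l^ka)=0.$$
Hence $ra=0$, and $a=0$ by Lemma \ref{inj}. So $l^k$ is injective on
$IH^i(\Phi)$, and by (PD) it maps onto $IH^{n-i}(\Phi)$.

\subsection{The Hodge-Riemann relations}
We use the usual continuity argument. Let $l_s$, $0\leq s\leq1$, be a
continuous family of self-adjoint operators of degree $1$ on the intersection
cohomology of a complete fan in $V$, and suppose that they all satisfy (HL).
The form $(a,l_s^kb)$ is nondegenerate on $IH^i$ and on $l_sIH^{i-1}$. It is
therefore nondegenerate on the orthogonal complement of $l_sIH^{i-1}$, which
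is the primitive subspace. This subspace varies continuously with $s$, so the
signature on it is constant. Thus (HR) holds for $l_0$ if and only if it
holds for $l_1$.

In particular, the validity of (HR) for a projective fan does not depend on
the strictly convex function.

Let $l$ be strictly convex on $\Phi$, and let $\Psi$ be the cut of $\Phi$
along $y=0$. Consider the operators $l_s=l+s|y|$ on $IH(\Psi)$. For $s>0$
they satisfy (HL), since $l_s$ is strictly convex on $\Psi$. So does $l_0$,
by (HL) for $\Phi$ and Corollary \ref{cutglobal}. Therefore (HR) holds for
$\Psi$ if and only if it holds for $l$ acting on $IH(\Phi)\oplus R$. By
Corollary \ref{cutglobal} this is equivalent to (HR) for $\Phi$.

Cuts of projective fans are projective, and (HR) holds for $\Sigma$. By Lemma
\ref{arr} it holds for every projective fan in $V$. This completes the
induction and proves Theorems 1.1--1.3. \qed

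\section{Comparison with the pairing defined by duality}

In \cite{BrLu2} and \cite{BBFK2} the pairing comes from an isomorphism of
$\cL$ with its dual sheaf. Since this is a morphism of sheaves, the resulting
form on $\cL(\Phi)$ is {\it local}: if a section $a$ vanishes at a maximal
cone $\sigma$, and a section $b$ vanishes at all other cones, then $a$ is
orthogonal to $b$. Locality determines the form up to a constant.

\begin{prop}
Let $\Phi$ be complete. Every local $A$-bilinear form
$[\cdot,\cdot]':\cL(\Phi)\times\cL(\Phi)\to A$ of degree $-n$ is a real
multiple of $[\cdot,\cdot]$.
\end{prop}

\begin{proof}
The $A$-module $\cL(\Phi)$ is free \cite[4.7]{BrLu1}, so $[\cdot,\cdot]$ is
perfect by (PD). Hence $[a,b]'=[\phi a,b]$ for an endomorphism $\phi$ of
degree $0$. Put $N_\sigma=\Ker(\cL(\Phi)\to\cL_\sigma)$. If $\sigma$ is
maximal, then $N_\sigma$ is the orthogonal of the sections vanishing at all
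other cones, because $B_\sigma$ has zero radical. By locality $\phi$
preserves it. Flabbiness gives $N_{\sigma\cap\tau}=N_\sigma+N_\tau$, and
every cone is an intersection of maximal ones. So $\phi$ preserves all
$N_\sigma$, and it is an endomorphism of the sheaf $\cL$.

Subtract a scalar so that $\phi$ vanishes at $o$. If $\phi$ vanishes on
$\partial\sigma$, then $B_\sigma(\phi a,b)=0$ for all generators $a,b$ of
$\cL_\sigma$, by Remark \ref{poly} and Lemma \ref{local} a). Thus $\phi$
vanishes at $\sigma$. By induction $\phi=0$.
\end{proof}

The constant is a matter of normalization. With the conventions of
\cite{BrLu2} it is positive: their pairing is $n!$ times the one obtained
from \eqref{brion} on a simplicial subdivision \cite[6.2, 7.2]{BrLu2}. Since
$i=(n-k)/2$, Theorems 1.2 and 1.3 are the (HL) and (HR) theorems of that
paper.

\end{document}
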